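\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\im}{Im}

\title[Reverse Faber--Krahn beyond the radial regime]{The magnetic reverse Faber--Krahn inequality beyond the radial regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fournais and Helffer conjectured that the disk maximizes the first magnetic Neumann eigenvalue among simply connected planar domains of given area. Colbois, L\'ena, Provenzano and Savo proved this as long as the ground state of the disk is radial. We show that their threshold is exact among simply connected surfaces of nonpositive curvature. In this class the inequality fails immediately above the threshold, and on a set of fluxes of lower density greater than $0.43$. In the plane, by contrast, we prove it at every flux for all domains whose order of rotational symmetry is at least a constant times the flux. The conjecture for general planar domains remains open.
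\end{abstract}

\maketitle

\section{Introduction}

\subsection{Magnetic Laplacians with constant field}

Let $\Sigma$ be a bounded simply connected planar domain, or a smooth oriented Riemannian surface diffeomorphic to a closed disk. Given $\beta>0$, choose a real $1$-form $A$ with $dA=\beta\,dv$, where $dv$ is the area form. In the planar case we take $A=\frac\beta2(x\,dy-y\,dx)$. The first magnetic Neumann eigenvalue is
\[
\lambda_1^N(\Sigma,\beta):=\inf_{u\in H^1(\Sigma)\setminus\{0\}}\frac{\int_\Sigma|du-iuA|^2\,dv}{\int_\Sigma|u|^2\,dv}.
\]
By gauge invariance it does not depend on $A$. The \emph{flux} is
\[
\Phi:=\frac{\beta|\Sigma|}{2\pi}.
\]
Rescaling the metric and the field while keeping $A$ fixed preserves both $\Phi$ and $\lambda_1^N/\beta$. In the proofs we therefore take $\beta=2$, so that $|\Sigma|=\pi\Phi$.

\subsection{The disk}

Let $\Sigma^*$ be the Euclidean disk with the same area as $\Sigma$, and set
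\[
\eta(\Phi):=\lambda_1^N(\Sigma^*,\beta)/\beta .
\]
The function $\eta$ is continuous, takes values in $(0,1)$, and tends at infinity to the \emph{de Gennes constant} $\Theta_0$; see \cite{FH10}. Here $\Theta_0=\min_\xi\mu(\xi)$, where $\mu(\xi)$ is the first Neumann eigenvalue of $-\partial_t^2+(t-\xi)^2$ on $(0,\infty)$. The minimum is attained only at $\xi=\sqrt{\Theta_0}$, and $0.59<\Theta_0<0.591$ \cite{FH10,BN}.

The ground state of the disk is radial up to a critical flux $\Phi^*\approx1.924$. We call $(0,\Phi^*]$ the \emph{radial regime}. In the notation of \cite{CLPS}, $\Phi^*=\beta^*/2$. Beyond $\Phi^*$ the angular momentum of the ground state runs through the positive integers. This was computed by Saint-James \cite{SJ} and proved by Helffer and L\'ena \cite{HL}; see also \cite{LS}.

\subsection{Review of known bounds}

We are concerned with the inequality
\begin{equation}\label{eqRFK}
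\lambda_1^N(\Sigma,\beta)\le\lambda_1^N(\Sigma^*,\beta).
\end{equation}

\begin{conj}[Fournais and Helffer \cite{FH19}]\label{conjFH}
Inequality \eqref{eqRFK} holds for every smooth, bounded, simply connected planar domain and every $\beta>0$.
\end{conj}

Fournais and Helffer verified it for weak and for strong fields, with thresholds that depend on the domain. Kachmar and Lotoreichik \cite{KL} obtained a version with a geometric factor for convex domains in the radial regime. The closest earlier result is the following.

\begin{thm}[Colbois, L\'ena, Provenzano and Savo \cite{CLPS}]
Conjecture \ref{conjFH} holds for $\Phi\le\Phi^*$.
\end{thm}

The proof uses the level lines of the torsion function, and the geometry enters only through the isoperimetric inequality. Arguments of this kind extend to surfaces with an upper bound on the curvature. This is how Szeg\H o's inequality \cite{Sz} was generalized by Bandle \cite{Ba}, and how Michetti, Provenzano and Savo \cite{MPS} treated Aharonov--Bohm potentials of arbitrary flux. One might therefore hope that the restriction $\Phi\le\Phi^*$ is technical, and that a better isoperimetric argument would remove it.

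\subsection{Main results and outline of the paper}

Our first result shows that this is not the case. Let $\mathcal S$ be the class of smooth surfaces, diffeomorphic to a closed disk, with Gaussian curvature $K\le0$.

\begin{thm}\label{thmSharp}
\leavevmode
\begin{enumerate}
\item If $\Phi\le\Phi^*$, then \eqref{eqRFK} holds for every $\Sigma\in\mathcal S$.
\item There is $\delta>0$ such that, for every $\Phi\in(\Phi^*,\Phi^*+\delta)$, inequality \eqref{eqRFK} fails for some $\Sigma\in\mathcal S$ of flux $\Phi$. One can take $\Sigma$ rotationally symmetric, with $\int_\Sigma|K|\,dv$ arbitrarily small.
\end{enumerate}
\end{thm}

The failure is not confined to a neighborhood of $\Phi^*$.

\begin{thm}\label{thmDensity}
Let $\mathcal B$ be the set of fluxes at which \eqref{eqRFK} fails for some rotationally symmetric $\Sigma\in\mathcal S$. Then
\[
\liminf_{X\to\infty}\frac{|\mathcal B\cap(0,X)|}{X}\ \ge\ 1-\frac1{3\Theta_0}\ >\ 0.43 .
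\]
\end{thm}

So no argument that remains valid under nonpositive curvature can prove Conjecture \ref{conjFH} on a larger interval $(0,\Phi^*+\delta)$, or for all large fluxes. Our last result shows that flatness does restore the inequality, at every flux, for domains of high symmetry.

\begin{thm}\label{thmPlanar}
There is a universal constant $C$ with the following property. Let $\Omega\subset\R^2$ be a bounded simply connected domain of flux $\Phi\ge1$, invariant under a rotation of order $N\ge C\Phi$. If $\Omega$ is not a disk, then
\[
\lambda_1^N(\Omega,\beta)<\lambda_1^N(\Omega^*,\beta).
\]
More precisely, it suffices that $N>128\,\Phi/\big(\eta(\Phi)(1-\eta(\Phi))\big)$.
\end{thm}

No regularity of the boundary is required, and $\Omega$ need not be close to a disk. For instance, almost all of its area may lie in $N$ long petals.

These results do not settle Conjecture \ref{conjFH}: the counterexamples are not planar, and Theorem \ref{thmPlanar} needs symmetry.

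The counterexamples are smoothed flat cones of total angle $2\pi G$, with $G>1$. Passing from the disk to the cone multiplies the radial kinetic energy by $G$ and divides the angular one by $G$. For the radial state the angular energy is the larger of the two, which is the mechanism of \cite{CLPS}. For the state that takes over at $\Phi^*$, we show that the radial energy is the larger, by a narrow margin.

Theorem \ref{thmPlanar} is proved by conformal transplantation, in the tradition of Szeg\H o \cite{Sz} and, for symmetric domains, of Hersch \cite{He}. We transplant a state from the disk whose radius is the conformal radius of $\Omega$. The remaining area then acts as a mass placed on the boundary, and this lowers the eigenvalue.

Section \ref{secRadial} studies the radial problem. Theorems \ref{thmSharp} and \ref{thmDensity} are proved in Section \ref{secCurved}, and Theorem \ref{thmPlanar} in Section \ref{secPlanar}. Two computations are postponed to Appendices \ref{appSeries} and \ref{appLarge}.

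\section{The radial problem}\label{secRadial}

\subsection{Kummer functions}

For $\nu\in\R$ and $a>0$, let
\[
\eta_\nu(a):=\inf_{f\neq0}\frac{\int_0^a\big(2s|f'|^2+\frac{(s-\nu)^2}{2s}|f|^2\big)\,ds}{\int_0^a|f|^2\,ds}.
\]
We have $\eta_{-\nu}=\eta_\nu+2\nu$. Separation of variables, with $s=r^2$, thus gives
\[
\eta(\Phi)=\min_{m\in\Z,\ m\ge0}\eta_m(\Phi).
\]
The trial function $e^{-s/2}$ shows that $\eta_0<1$.

Fix an energy level $\kappa\in(0,1)$ and set $\eps:=(1-\kappa)/2$. For $\nu\ge0$, the regular solution of $-(2sf')'+\frac{(s-\nu)^2}{2s}f=\kappa f$ is the positive function
\[
f_\nu(s):=s^{\nu/2}e^{-s/2}M_\nu(s),\qquad M_\nu(s):=\sum_{k\ge0}\frac{(\eps)_k}{(\nu+1)_k}\frac{s^k}{k!}.
\]
We set
\[
y_\nu:=\frac{sM_\nu'}{M_\nu},\qquad \ell_\nu:=\frac{2sf_\nu'}{f_\nu}=2y_\nu+\nu-s .
\]
The dependence on $\kappa$ is left implicit. The next lemma collects standard facts, which also underlie \cite{HL,LS}.

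\begin{lem}\label{lemBasic}
Let $\nu\ge0$.
\begin{enumerate}
\item The number $\ell_\nu(a)$ has the sign of $\eta_\nu(a)-\kappa$, and
\[
\int_0^a\Big(2sf_\nu'^2+\Big(\frac{(s-\nu)^2}{2s}-\kappa\Big)f_\nu^2\Big)ds=\ell_\nu(a)f_\nu(a)^2 .
\]
\item The ratio $y_\nu(s)/s$ is the mean of $t$ for the weight $t^{\eps-1}(1-t)^{\nu-\eps}e^{st}$ on $(0,1)$. In particular $\eps s/(\nu+1)\le y_\nu<s$, and $y_\nu$ decreases with $\nu$.
\item We have $sy_\nu'=\eps s-y_\nu(y_\nu+\nu-s)$. Equivalently,
\[
\ell_\nu'+\kappa=\frac{(s-\nu)^2-\ell_\nu^2}{2s}=\frac{2y_\nu(s-\nu-y_\nu)}{s}.
\]
\item For integers $m\ge1$, we have $y_{m-1}=s(\eps+y_m)/(m+y_m)$.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), integrate the equation for $f_\nu$ against the positive minimizer for $\eta_\nu(a)$, and then against $f_\nu$.

Point (2) is Euler's integral for $M_\nu$. The mean equals $\eps/(\nu+1)$ at $s=0$. Its derivative in $s$ is the variance of $t$, and its derivative in $\nu$ is $\Cov(t,\log(1-t))<0$.

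Point (3) is Kummer's equation $sM_\nu''+(\nu+1-s)M_\nu'=\eps M_\nu$. Finally, the series gives $mM_{m-1}=(m+y_m)M_m$. Taking logarithmic derivatives and using (3) yields (4).
\end{proof}

\subsection{The first crossing}

\begin{lem}\label{lemCrossing}
The critical flux $\Phi^*$ is the unique solution of $\eta_0(\Phi)=(\Phi-1)/2$, and $1.92<\Phi^*<1.93$. We have $\eta=\eta_0$ on $(0,\Phi^*]$ and $\eta_1(\Phi^*)=\eta_0(\Phi^*)$. For $\Phi\in(\Phi^*,2)$,
\[
\eta(\Phi)=\eta_1(\Phi)<\inf_{m\neq1}\eta_m(\Phi).
\]
\end{lem}

\begin{proof}
If $m\ge2>\Phi$, then $\ell_m(\Phi)>0$ for every $\kappa<1$, so $\eta_m(\Phi)\ge1$. Hence only $m=0$ and $m=1$ compete.

Take $\kappa=\eta_0(\Phi)$, so that $y_0(\Phi)=\Phi/2$. Lemma \ref{lemBasic}(4) gives $y_1(\Phi)=\kappa$. Thus $\eta_1-\eta_0$ has the sign of $\ell_1(\Phi)=2\eta_0+1-\Phi$.

Rescaling $(0,\Phi)$ to $(0,1)$ shows that $\eta_0(\Phi)/\Phi$ is nonincreasing, whereas $(\Phi-1)/(2\Phi)$ is increasing. So this sign changes at most once. Appendix \ref{appSeries} shows that it is positive at $1.92$ and negative at $1.93$.
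\end{proof}

\subsection{The lowest branch at fixed energy}

Let $\ell_*:=\min_{m}\ell_m$, the minimum being taken over integers $m\ge0$. The following estimate is the source of the gain in Theorem \ref{thmPlanar}.

\begin{prop}\label{propGain}
If $\ell_*(s)=\ell_m(s)$, then $m\le s$. Moreover, for $0<a\le\Phi$ and $\Phi\ge1$,
\[
\ell_*(a)-\kappa(\Phi-a)\le\ell_*(\Phi)-\frac{\kappa\eps}{8}(\Phi-a).
\]
\end{prop}

\begin{proof}
Since $\ell_m\ge m-s$, the minimum is locally a minimum of finitely many smooth functions. So $\ell_*$ is locally Lipschitz, and almost everywhere $\ell_*'=\ell_m'$ for a minimizing index $m$. Write $y=y_m(s)$.

Suppose $m\ge1$. The inequality $\ell_{m-1}\ge\ell_m$ reads $y_{m-1}\ge y+\frac12$. By Lemma \ref{lemBasic}(4) this becomes
\[
(s-m-y)\big(y+\tfrac12\big)\ge\tfrac12\kappa s .
\]
Hence $s>m$, and so $y\ge\eps/2$. Lemma \ref{lemBasic}(3) then gives
\[
\ell_m'+\kappa\ge\frac{\kappa y}{y+\frac12}\ge\frac{\kappa\eps}{2}.
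\]

Suppose $m=0$. Then $s-y=s(1-\eps)/(1+y_1)\ge s/(2(1+y))$, so
\[
\ell_0'+\kappa\ge\frac{y}{1+y}\ge\frac{\eps s}{1+s}.
\]

In both cases $\ell_*'+\kappa\ge\frac{\kappa\eps}{2}\frac{s}{1+s}$. The function $s/(1+s)$ is increasing. Its mean over $[a,\Phi]$ is therefore at least its mean over $[0,1]$, which is $1-\log2>1/4$.
\end{proof}

\section{Surfaces of nonpositive curvature}\label{secCurved}

\subsection{The radial regime}

Part (1) of Theorem \ref{thmSharp} follows by the method of \cite{CLPS}. We indicate why that method applies.

Let $\psi$ solve $-\operatorname{div}\nabla\psi=1$ in $\Sigma$, with $\psi=0$ on $\partial\Sigma$. The Hessian of $\psi$ vanishes almost everywhere on the critical set, so the equation forces this set to have measure zero. For a regular value $t$, define
\[
a:=\frac{|\{\psi>t\}|}{\pi},\qquad G(a):=\frac1{4\pi}\int_{\{\psi=t\}}\frac1{|\nabla\psi|}.
\]
By the minimum principle, the components of $\{\psi>t\}$ are topological disks. Each satisfies Weil's inequality $L^2\ge4\pi\,\mathrm{Area}$, since $K\le0$; see \cite{Ba}. As $\int_{\{\psi=t\}}|\nabla\psi|=\pi a$, the Cauchy--Schwarz inequality gives $G\ge1$.

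Take $A=-2\star d\psi$ and trial functions that depend only on $\psi$. The coarea computation of \cite[Section 2]{CLPS} gives
\[
\frac12\lambda_1^N(\Sigma,2)\le\inf_{f\neq0}\frac{\int_0^\Phi\big(2aG|f'|^2+\frac{a}{2G}|f|^2\big)da}{\int_0^\Phi|f|^2\,da}.
\]
It is proved in \cite[Section 3.5]{CLPS} that the right-hand side is at most $\eta_0(\Phi)$, for every measurable $G$ with $1\le G<\infty$ almost everywhere. Lemma \ref{lemCrossing} concludes the proof.

\subsection{Cones and their smoothing}

From now on $G\ge1$ is a constant. The substitution $a=Gs$ gives, for $m\in\Z$,
\begin{equation}\label{eqCone}
\eta_{m/G}(\Phi/G)=\inf_{f\neq0}\frac{\int_0^\Phi\big(2Ga|f'|^2+\frac{(a-m)^2}{2Ga}|f|^2\big)da}{\int_0^\Phi|f|^2\,da}.
\end{equation}
We define
\[
\eta^G(\Phi):=\min_{m\in\Z,\ m\ge0}\eta_{m/G}(\Phi/G).
\]
This is the value of $\lambda_1^N/\beta$ for the flat cone of angle $2\pi G$ and flux $\Phi$.

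\begin{lem}\label{lemSmooth}
If $\eta^G(\Phi)>\eta(\Phi)$, then \eqref{eqRFK} fails for a rotationally symmetric $\Sigma\in\mathcal S$ with flux $\Phi$ and $\int_\Sigma|K|\,dv=2\pi(G-1)$.
\end{lem}

\begin{proof}
Choose smooth convex functions $w_k$ on $[0,\Phi]$, with $w_k(a)=a$ near $0$ and $w_k'=G$ near $\Phi$, such that $w_k(a)/a\to G$ for every $a>0$. Put $G_k(r):=w_k(r^2)/r^2\in[1,G]$. Let $\Sigma_k$ be the disk $\{r\le\sqrt\Phi\}$ with the smooth metric
\[
G_k^{-1}dr^2+G_kr^2d\theta^2 .
\]
Its area form is $r\,dr\wedge d\theta$ and its curvature is $-2w_k''(r^2)\le0$. The total curvature is thus $-2\pi(G-1)$.

With $A=r^2d\theta$, the magnetic energy on $\Sigma_k$ is
\[
\int\Big(G_k|\partial_ru|^2+\frac{|(\partial_\theta-ir^2)u|^2}{G_kr^2}\Big)r\,dr\,d\theta .
\]
The normalized ground states $u_k$ are bounded in $H^1$ of the Euclidean disk. Every subsequence therefore has a further subsequence that converges weakly in $H^1$ and strongly in $L^2$ to some $u$. Since $G_k\to G$ boundedly almost everywhere, the lower limit of the energies is at least the energy of $u$ with $G_k$ replaced by $G$.

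By separation of variables and \eqref{eqCone}, that energy is at least $2\eta^G(\Phi)$. Hence $\lambda_1^N(\Sigma_k,2)>2\eta(\Phi)$ for large $k$.
\end{proof}

\subsection{Proof of Theorem \ref{thmSharp}, part (2)}

Take $\kappa=\eta_1(\Phi)$, so that $f:=f_1$ is the minimizer for $\eta_1(\Phi)$. Let
\[
\mathcal K(\Phi):=\int_0^\Phi\Big(2sf'^2-\frac{(s-1)^2}{2s}f^2\Big)ds
\]
be the difference between its radial and angular kinetic energies.

\begin{prop}\label{propKinetic}
We have $\mathcal K(\Phi^*)>0$.
\end{prop}

\begin{proof}
Write $\Phi=\Phi^*$, $y=y_1$ and $M=M_1$. Since $2sf'=(2y+1-s)f$,
\[
\mathcal K=2\int_0^\Phi\frac{y(y+1-s)}{s}f^2\,ds .
\]
Lemma \ref{lemBasic}(3) gives the two identities
\[
(yf^2)'=\Big(\eps+\frac{y^2}{s}\Big)f^2,\qquad (sy'f^2)'=(\eps+y)f^2 .
\]
It follows that
\[
\mathcal K=2\big(y-sy'\big)f^2\Big|_{s=\Phi}+2\int_0^\Phi\frac ysf^2\,ds .
\]
By Lemma \ref{lemCrossing}, at $s=\Phi$ we have $y=\kappa$, $\Phi=1+2y$ and $\eps=(1-y)/2$. There, $sy'=\eps\Phi+y^2=(1+y)/2$. Using $f^2=se^{-s}M^2$, we obtain
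\[
\mathcal K=\Phi e^{-\Phi}\big(2W-M^2+sMM'\big)\Big|_{s=\Phi},
\]
where $W$ is defined by $se^{-s}W(s)=\int_0^ste^{-t}M(t)M'(t)\,dt$.

Write $M^2=\sum p_ks^k$ and $W=\sum q_ks^k$. The equation $sW'+(1-s)W=sMM'$ gives
\begin{equation}\label{eqRec}
q_0=0,\qquad (k+1)q_k=q_{k-1}+\tfrac k2p_k .
\end{equation}
Since $p_0=1$ and $q_1=p_1/4$, we find
\begin{equation}\label{eqSeries}
\frac{e^\Phi}{\Phi}\,\mathcal K=-1+\sum_{k\ge2}c_k\Phi^k,\qquad c_k:=2q_k+\Big(\frac k2-1\Big)p_k .
\end{equation}

Each $c_k$ with $k\ge2$ is a polynomial in $\eps$ with nonnegative coefficients. By Lemma \ref{lemCrossing}, $\Phi>1.92$ and $\eps=(3-\Phi)/4>0.2675$. Appendix \ref{appSeries} shows that, at these lower bounds, the terms with $2\le k\le7$ already add up to more than $1.01$.
\end{proof}

By continuity, there is $\delta\in(0,2-\Phi^*)$ such that $\mathcal K>0$ on $(\Phi^*,\Phi^*+\delta)$. Fix $\Phi$ in this interval.

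For $m=1$, the forms in \eqref{eqCone} depend analytically on $G$ and have a common domain. Their first eigenvalue is simple. The Feynman--Hellmann formula \cite[VII, \S4]{Ka} gives
\[
\frac{d}{dG}\Big|_{G=1}\eta_{1/G}(\Phi/G)=\frac{\mathcal K(\Phi)}{\int_0^\Phi f^2\,ds}>0 .
\]
For the other values of $m$, formula \eqref{eqCone} gives $\eta_{m/G}(\Phi/G)\ge\eta_m(\Phi)/G$. Moreover $\inf_{m\ne1}\eta_m(\Phi)>\eta_1(\Phi)$, by Lemma \ref{lemCrossing}.

Hence $\eta^G(\Phi)>\eta_1(\Phi)=\eta(\Phi)$ for all $G>1$ close enough to $1$. Lemma \ref{lemSmooth} completes the proof. \qed

\subsection{Proof of Theorem \ref{thmDensity}}

We need the strong-field expansion of the disk \cite{FH06}, in a form that is uniform over real angular momenta. Set
\[
L(T,\eps,h):=h\,\ell_\nu(a),\qquad\text{where } a=h^{-2},\quad \nu=a-T\sqrt a .
\]
Let $T_0:=\sqrt{2\Theta_0}\in(0,2)$ and $\eps_0:=(1-\Theta_0)/2$. The next lemma is proved in Appendix \ref{appLarge}.

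\begin{lem}\label{lemLarge}
\leavevmode
\begin{enumerate}
\item The function $L$ extends smoothly up to $h=0$. At $(T_0,\eps_0,0)$,
\[
L=\partial_TL=0,\qquad\partial_T^2L=T_0,\qquad\partial_hL=-\tfrac13,\qquad\partial_\eps L>0 .
\]
\item Let $U$ be a neighborhood of $T_0$. If $a$ is large and $\eps$ is close to $\eps_0$, then $\ell_\nu(a)>0$ for all $\nu\ge0$ such that $(a-\nu)/\sqrt a\notin U$.
\end{enumerate}
\end{lem}

Fix a small interval $U$ around $T_0$. For $(\eps,h)$ near $(\eps_0,0)$, the function $L(\cdot,\eps,h)$ is strictly convex on $U$. Its minimum point $T_*(\eps,h)$ and its minimum value $\Lambda(\eps,h)$ are smooth. At $(\eps_0,0)$ we have $\partial_h\Lambda=-1/3$ and $\partial_\eps\Lambda>0$.

Let $\Phi\to\infty$. Take $\kappa=\eta(\Phi)$, so that $\eps\to\eps_0$, and set
\[
h:=\Phi^{-1/2},\qquad\nu_*:=\Phi-T_*(\eps,h)/h .
\]
For $z\in[0,1]$, consider the cone with $G=1+2zh/T_0$. The pair $(a,\nu)=(\Phi/G,m/G)$ corresponds to the parameters
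\[
h'=h\sqrt G=h+\frac{z}{T_0}h^2+O(h^3),\qquad T_m=\frac{h(\Phi-m)}{\sqrt G}.
\]
Uniformly in $z$, we therefore have
\begin{align*}
T_m-T_*(\eps,h')&=\frac h{\sqrt G}\big(\nu_*-z-m+o(1)\big),\\
\Lambda(\eps,h')&=\Lambda(\eps,h)-\frac{z}{3T_0}h^2+o(h^2).
\end{align*}
Let $J(z)$ be the minimum of $L(T_m,\eps,h')$ over the integers $m$ with $T_m\in U$. By convexity, Taylor's formula and $T_0^2=2\Theta_0$,
\begin{equation}\label{eqJ}
J(z)=\Lambda(\eps,h)+\frac{T_0h^2}{2}\Big(\dist(\nu_*-z,\Z)^2-\frac{z}{3\Theta_0}+o(1)\Big).
\end{equation}
By Lemmas \ref{lemBasic}(1) and \ref{lemLarge}(2), we have $J(0)=0$, and $J(z)>0$ implies $\eta^G(\Phi)>\eta(\Phi)$.

Now choose for $z=z(\Phi)$ the fractional part of $\nu_*-\frac12$. Then $\dist(\nu_*-z,\Z)=\frac12$ and $\dist(\nu_*,\Z)=|\frac12-z|$. Subtracting $J(0)=0$ in \eqref{eqJ} gives
\[
J(z)=\frac{T_0h^2}{2}\Big(z\Big(1-\frac1{3\Theta_0}-z\Big)+o(1)\Big).
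\]
Let $I$ be a compact subinterval of $\big(0,1-\frac1{3\Theta_0}\big)$. By Lemma \ref{lemSmooth}, every sufficiently large $\Phi$ with $z(\Phi)\in I$ belongs to $\mathcal B$.

It remains to find the distribution of $z(\Phi)$. Since $J(0)=0$, we have $\Lambda(\eps,h)=O(h^2)$. The implicit function theorem gives $\eps=\eps_0+b_1h+O(h^2)$, and then $T_*(\eps,h)=T_0+b_2h+O(h^2)$, for some constants $b_1$ and $b_2$. Hence
\[
\nu_*=\Phi-T_0\sqrt\Phi-b_2+o(1).
\]
The derivative of $\Phi-T_0\sqrt\Phi$ tends to $1$, so the set $\{\Phi:z(\Phi)\in I\}$ has density $|I|$. Letting $I$ exhaust the interval proves the theorem. \qed

\section{Planar domains with rotational symmetry}\label{secPlanar}

Throughout this section $\kappa=\eta(\Phi)$, so that $\ell_*(\Phi)=0$. We assume
\begin{equation}\label{eqN}
N>\frac{64\,\Phi}{\kappa\eps}=\frac{128\,\Phi}{\eta(\Phi)(1-\eta(\Phi))}.
\end{equation}
In particular $N\ge2\Phi$. The function $\eta(1-\eta)$ is bounded away from $0$ on $[1,\infty)$, so \eqref{eqN} holds when $N\ge C\Phi$ for a suitable universal $C$.

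\subsection{The conformal map and the gauge}

An automorphism of the unit disk $\D$ of finite order has a fixed point. The center of the rotation therefore lies in $\Omega$, and we take it as the origin. A Riemann map $F:\D\to\Omega$ with $F(0)=0$ commutes with the rotation, so
\[
F=\sum_{j\ge0}F_j,\qquad F_j(\zeta)=d_j\zeta^{n_j},\qquad n_j=jN+1 .
\]
Put $x_j:=\sqrt{n_j}\,|d_j|$. The area formula gives $\sum_{j\ge0}x_j^2=\Phi$. We set
\[
a_0:=x_0^2,\qquad E:=\Phi-a_0,\qquad e(r):=\sum_{j\ge1}x_j^2r^{2n_j}\le Er^{2N+2}.
\]
Since $\Omega$ is not a disk, $E>0$. The image of $\{|\zeta|<r\}$ has area $\pi a(r)$, where $a(r):=a_0r^2+e(r)$.

The pull-back of the potential is $\im(\bar F\,dF)$. For $j>l$,
\[
\im(\bar F_l\,dF_j+\bar F_j\,dF_l)=d\,\im(\bar F_lF_j)+2\im(\bar F_j\,dF_l).
\]
With $\zeta=re^{i\theta}$, we thus obtain
\[
\im(\bar F\,dF)=a(r)\,d\theta+2\im(S\,d\zeta)+d\chi,\qquad S:=\sum_{j>l}\bar F_jF_l',
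\]
where $\chi$ is real. All these series converge locally uniformly in $\D$, together with their derivatives. The function $\zeta S$ has mean zero on each circle $|\zeta|=r$.

\subsection{The trial function}

Choose $n$ with $\ell_n(a_0)=\ell_*(a_0)$. By Proposition \ref{propGain}, $n\le\Phi$. Define $u$ on $\Omega$ by
\[
u\circ F=g(r)e^{in\theta}e^{i\chi},\qquad g(r):=\frac{f_n(a_0r^2)}{f_n(a_0)} .
\]
We have $rg'/g=\ell_n(a_0r^2)$, and this lies in $[-\Phi,2\Phi]$ by Lemma \ref{lemBasic}(2). Hence
\begin{equation}\label{eqg}
r^{2\Phi}\le g(r)\le r^{-\Phi}\qquad(0<r\le1).
\end{equation}

Let
\[
Q:=\frac1{2\pi}\int_\Omega\big(|du-iuA|^2-2\kappa|u|^2\big).
\]
The magnetic energy is conformally invariant, and the cross term between $(n-a(r))\,d\theta$ and $\im(S\,d\zeta)$ has zero angular mean. Therefore
\[
Q=\int_0^1\Big(rg'^2+\frac{(a(r)-n)^2}{r}g^2-\kappa a'(r)g^2\Big)dr+\frac2\pi\int_\D g^2|S|^2 .
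\]
If $a(r)$ is replaced with $a_0r^2$, the first integral equals $\ell_n(a_0)$, by Lemma \ref{lemBasic}(1). Also,
\[
(a(r)-n)^2-(a_0r^2-n)^2\le2\Phi e(r).
\]
It follows that
\begin{equation}\label{eqQ}
Q\le\ell_*(a_0)-\kappa\int_0^1e'g^2\,dr+2\Phi\int_0^1eg^2\,\frac{dr}r+\frac2\pi\int_\D g^2|S|^2 .
\end{equation}

\subsection{Proof of Theorem \ref{thmPlanar}}

By \eqref{eqg} and $N\ge2\Phi$,
\begin{align*}
\int_0^1e'g^2\,dr&\ge\sum_{j\ge1}x_j^2\frac{n_j}{n_j+2\Phi}\ge E-\frac{2\Phi E}{N},\\
\int_0^1eg^2\,\frac{dr}r&\le\frac{E}{2N+2-2\Phi}\le\frac EN .
\end{align*}

For the last term in \eqref{eqQ}, we expand $|S|^2$ and integrate in $\theta$. Only the indices with $j-l=j'-l'>0$ contribute. Since $n_l|d_l||d_j|\le x_lx_j$ for $j>l$,
\[
\int_\D r^{-2\Phi}|S|^2\le2\pi\sum_{j-l=j'-l'>0}\frac{x_jx_lx_{j'}x_{l'}}{n_j+n_l+n_{j'}+n_{l'}-2\Phi}.
\]
Put $\sigma=j+l'=j'+l\ge1$. The denominator equals $2\sigma N+4-2\Phi$, which is at least $\sigma N$. The Cauchy--Schwarz inequality then gives
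\[
\int_\D g^2|S|^2\le\frac{2\pi}{N}\sum_{\sigma\ge1}\frac1\sigma\Big(\sum_{j=1}^\sigma x_jx_{\sigma-j}\Big)^2\le\frac{2\pi}N\sum_{j\ge1}x_j^2\sum_{l\ge0}x_l^2=\frac{2\pi\Phi E}{N}.
\]
In particular $u$ has finite energy. Since $u$ and $A$ are bounded, $u\in H^1(\Omega)$.

Inserting the three estimates in \eqref{eqQ} and applying Proposition \ref{propGain}, we get
\[
Q\le\ell_*(a_0)-\kappa E+\frac{8\Phi E}{N}\le E\Big(\frac{8\Phi}{N}-\frac{\kappa\eps}{8}\Big).
\]
This is negative by \eqref{eqN}. Hence $\lambda_1^N(\Omega,2)<2\kappa=\lambda_1^N(\Omega^*,2)$. \qed

\appendix

\section{Three series estimates}\label{appSeries}

The terms listed below are rational numbers, rounded in the direction that makes the conclusion rigorous. Let
\[
t_k:=\frac{(\eps)_k\Phi^k}{k!\,(k+1)!},\qquad\text{so that}\quad t_0=1,\quad t_{k+1}=\frac{(k+\eps)\Phi}{(k+1)(k+2)}\,t_k .
\]

\emph{Location of $\Phi^*$.} Take $\kappa=(\Phi-1)/2$, that is, $\eps=(3-\Phi)/4$. By Lemma \ref{lemBasic}(1), $\eta_0(\Phi)-\kappa$ has the sign of
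\[
2M_0'(\Phi)-M_0(\Phi)=-(1-2\eps)+\sum_{k\ge1}(k-1+2\eps)\,t_k .
\]
For $\Phi=1.92$, the first six terms of the sum are at least
\[
0.1399,\quad0.1622,\quad0.0971,\quad0.0425,\quad0.0149,\quad0.0043 .
\]
Their total is $0.4609$, which exceeds $1-2\eps=0.46$.

For $\Phi=1.93$, the first six terms are at most
\[
0.1382,\quad0.1616,\quad0.0973,\quad0.0428,\quad0.0151,\quad0.0045 .
\]
From $k=6$ on, the ratio of consecutive terms is less than $1/3$. The whole sum is thus at most $0.4595+0.0023$, which is less than $1-2\eps=0.465$.

\emph{The series \eqref{eqSeries}.} Take $\Phi=1.92$ and $\eps=0.2675$. We have $p_k\Phi^k=\sum_{j=0}^kt_jt_{k-j}$, and $q_k$ is given by \eqref{eqRec}. Each entry in the following table is the exact value rounded down.
\[
\begin{array}{c|ccccccc}
k&1&2&3&4&5&6&7\\\hline
p_k\Phi^k&0.5136&0.2742&0.1290&0.0539&0.0204&0.0071&0.0023\\
q_k\Phi^k&0.1284&0.1735&0.1317&0.0721&0.0316&0.0117&0.0038\\
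c_k\Phi^k& &0.347&0.327&0.198&0.093&0.037&0.013
\end{array}
\]
The last row adds up to $1.015$.

\section{Proof of Lemma \ref{lemLarge}}\label{appLarge}

\emph{Smoothness.} Substitute $t=hx$ in Lemma \ref{lemBasic}(2). We get $L=2\langle x\rangle-T$, where the mean is taken for the weight $x^{\eps-1}e^{\phi}$ on $(0,1/h)$, with
\begin{align*}
\phi&=\frac xh+\Big(\frac1{h^2}-\frac Th-\eps\Big)\log(1-hx)\\
&=Tx-\frac{x^2}2+h\Big(\eps x+\frac{Tx^2}2-\frac{x^3}3\Big)+O(h^2).
\end{align*}
Let $(T,\eps)$ stay in a compact subset of $\R\times(0,\frac12)$. On $\{hx\le\frac12\}$, the function $\phi$ is smooth up to $h=0$. There, each derivative of $e^\phi$ is bounded by a polynomial in $x$ times $e^{cx-x^2/2}$. The region $\{hx\ge\frac14\}$ contributes $O(e^{-c'/h^2})$, together with all derivatives. A cutoff in $hx$ and dominated convergence show that $L$ is smooth up to $h=0$.

\emph{The limit $h=0$.} We have $L(T,\eps,0)=2\varphi'(T)/\varphi(T)$, where
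\[
\varphi(T):=e^{-T^2/4}\int_0^\infty x^{\eps-1}e^{Tx-x^2/2}\,dx .
\]
This positive function solves $-2\varphi''+\frac12T^2\varphi=\kappa\varphi$ and decays at $-\infty$. As in Lemma \ref{lemBasic}(1), it follows that $L(T,\eps,0)$ has the sign of $\mu(T/\sqrt2)-\kappa$. Thus $L(\cdot,\eps_0,0)$ is nonnegative and vanishes only at $T_0$. In particular $L=\partial_TL=0$ at $(T_0,\eps_0,0)$.

\emph{The derivatives.} Let $m_k:=\langle x^k\rangle$ at this point, and let $P:=T_0/2$, so that $\eps_0=\frac12-P^2$. Integration by parts gives
\[
m_{k+2}=2Pm_{k+1}+(\eps_0+k)m_k .
\]
Starting from $m_0=1$ and $m_1=P$, we find
\[
m_2=\tfrac12+P^2,\qquad m_3=\tfrac52P+P^3,\qquad m_4=\tfrac54+7P^2+P^4 .
\]
Consequently,
\begin{align*}
\partial_T^2L&=2(m_3-3m_1m_2+2m_1^3)=2P=T_0,\\
\partial_hL&=2\Cov\Big(x,\ \eps_0x+Px^2-\frac{x^3}3\Big)=2\Big(\frac{\eps_0}2+2P^2-\frac5{12}-\frac32P^2\Big)=-\frac13,\\
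\partial_\eps L&=2\Cov(x,\log x)>0 .
\end{align*}
This proves part (1).

\emph{Localization.} We may assume that $U$ is an open subinterval of $(0,2)$. Let $T=(a-\nu)/\sqrt a$. If $T\le0$, then $\ell_\nu(a)\ge2y_\nu(a)>0$. If $T\in[0,2]\setminus U$, positivity follows from the continuity of $L$ up to $h=0$.

Suppose $T>2$, and define $a_1<a$ by $a_1-\nu=2\sqrt{a_1}$. If $\nu$ exceeds a sufficiently large $\nu_0$, the previous case gives $\ell_\nu(a_1)>0$. At any zero $s\ge a_1$ of $\ell_\nu$, Lemma \ref{lemBasic}(3) gives $\ell_\nu'(s)\ge2-\kappa>0$. So there is no such zero, and $\ell_\nu(a)>0$.

Finally, if $\nu\le\nu_0$, then $\ell_\nu(a)\ge2y_{\nu_0}(a)-a$. This is positive for large $a$, because $y_{\nu_0}(a)/a\to1$ uniformly for $\eps$ near $\eps_0$, by Lemma \ref{lemBasic}(2). This proves part (2). \qed

\end{document}
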